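\documentclass{article}
\usepackage[a4paper,total={140mm,237mm},left=35mm,top=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}

\title{How large a graph forces a monochromatic or rainbow induced copy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many vertices a graph $H$ needs if every colouring of its vertices, with any number of colours, is to contain a monochromatic or a rainbow induced copy of a given $n$-vertex graph $G$. In 1992, Eaton and R\"odl showed that in the worst case the answer lies between $n^3$ and $n^4\log n$, up to constant factors. We prove that it is $n^{7/2+o(1)}$.

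The lower bound comes from a result on colourings with $r$ colours. For $r$ up to almost $n^2$, forcing a monochromatic induced copy can require $r^{3/2}n^2$ vertices, up to a power of $\log n$. The upper bound comes from a random construction, which also shows that this estimate is sharp for $r=n$, up to a factor $n^{o(1)}$.
\end{abstract}

\noindent\textbf{MSC classes:} 05C55, 05D10, 05D40, 05C80.

\tableofcontents

\section{Introduction}

We study the size of graphs which are Ramsey for vertex colourings with an unrestricted number of colours. Throughout, a \textbf{copy} of a graph is an induced copy. Following Eaton and R\"odl \cite{ER}, a graph $H$ \textbf{selects} a graph $G$ if every colouring of the vertices of $H$ contains a copy of $G$ which is monochromatic or \textbf{rainbow}, meaning that its vertices have pairwise distinct colours. Let $s(G)$ be the least order of a graph selecting $G$, and let $s(n)$ be the maximum of $s(G)$ over all graphs on $n$ vertices.

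If $G$ is complete, the pigeonhole principle gives $s(G)=(n-1)^2+1$. For general graphs, selective hosts go back to Ne\v{s}et\v{r}il and R\"odl \cite{NRsel}, and Eaton and R\"odl \cite{ER} proved that
\begin{equation}\label{eq:ER}
c\,n^3\leq s(n)\leq C\,n^4\log n
\end{equation}
for positive constants $c$ and $C$. We know of no published improvement to either exponent. Their work leaves the following problem.

\begin{problem}\label{prob}
What is the exponent of growth of $s(n)$?
\end{problem}

The problem is closely related to the \textbf{Folkman function} $f_r(n)$, named after \cite{Folkman} and studied in \cite{BR,ER}. This is the least $N$ such that every $n$-vertex graph $G$ has a host on at most $N$ vertices in which every $r$-colouring contains a monochromatic copy of $G$. Brown and R\"odl \cite{BR} showed that $f_r(n)=n^{2+o(1)}$ for fixed $r\geq2$. A colouring with $n-1$ colours has no rainbow set of size $n$, so $s(n)\geq f_{n-1}(n)$. Problem~\ref{prob} therefore requires us to understand the dependence on $r$. Related work on rainbow copies can be found in \cite{Ax,AM}, and on canonical induced theorems for edge colourings in \cite{clean}.

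We solve Problem~\ref{prob}, showing that neither exponent in \eqref{eq:ER} is the right one.

\begin{mainthm}[Theorems \ref{thm:lower} and \ref{thm:upper}]\label{thm:A}
For all large $n$,
\[\frac{n^{7/2}}{\log^7 n}\leq s(n)\leq n^{7/2}\,2^{O(\sqrt{\log n})}.\]
The same bounds hold for $f_n(n)$.
\end{mainthm}

The lower bound is a special case of the next result.

\begin{mainthm}[Theorem \ref{thm:lower}]\label{thm:B}
If $n$ is large and $\log^2n\leq r\leq n^2/\log^8n$, then
\[f_r(n)\geq \frac{r^{3/2}n^2}{\log^6n}.\]
\end{mainthm}

Here is an informal explanation of the exponent. Suppose that $G$ contains a large clique and a large random graph, and that we may use about $n$ colours. Unless a random colouring already avoids $G$, the host must contain many sets of about $n^2$ vertices in which each vertex has only about $n$ non-neighbours. If the host has $mn^3$ vertices, we can make each colour class a union of $m$ such sets. A monochromatic copy must then take about $n/m$ vertices from a typical one of them. Non-edges are scarce there, and it turns out that each vertex can play only about $m$ different vertices of $G$ in pieces of this size. At little cost we can therefore exclude $n/m$ vertices of $G$ from these pieces. The excluded vertices have to be supplied almost one at a time by the $m$ sets. This is impossible when $n/m$ is much larger than $m$, so the threshold is $m=\sqrt n$.

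The classical lower bound takes $G$ to contain a large clique and a large independent set, removes cliques greedily from the host, and distributes them among the colours (see \cite{BR,ER}). This gives $f_r(n)=\Omega(rn^2)$. We keep this outline, but remove much larger dense sets, which we find with the container algorithm of Kleitman and Winston \cite{KW,Sam}. The main new step is the bound on how many vertices of $G$ one host vertex can play (Lemma~\ref{lem:few}). If there were too many, then a part of the random graph could be predicted from other parts of it using a short description.

The earlier upper bounds place random blow-ups of $G$ on the lines of a projective plane \cite{BR,ER}; see also \cite{RW,DR}. This is a form of the random placement method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. In that method, a union bound compares the randomness of the placement with the number of structures that can be imposed on the host. Quantitative versions appear in \cite{AKL} for orderings, and in \cite{BJM} for arbitrary slowly growing classes, with blocks that may meet in more than one point. Our union bound is of the same kind.

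The obstacle is that our lines have about $n^2$ points, and such lines cannot be almost disjoint in a host with far fewer than $n^4$ vertices. We let them overlap heavily and use a tournament to decide which line controls a shared pair. This leaves room for only $\sqrt n$ lines through each vertex, which is enough to find all but about $\sqrt n$ vertices of a copy. A second family of lines supplies the rest.

\subsection{Structure of the paper and notation}

Section~\ref{sec:prelim} collects tail bounds, a lemma on tournaments and a container lemma. Section~\ref{sec:lower} proves Theorem~\ref{thm:B}. Section~\ref{sec:upper} constructs the host and deduces Theorem~\ref{thm:A}. These two sections are independent, and each fixes its own parameters. Section~\ref{sec:questions} contains some questions.

We write $[n]=\{1,\dots,n\}$ and always assume that $n$ is sufficiently large. Logarithms are natural unless a base is shown. For a graph $F$, we put $F(i,j)=1$ if $ij$ is an edge and $F(i,j)=0$ otherwise. When the graph to be embedded has vertex set $[n]$, we call its vertices \textbf{labels}, to distinguish them from the vertices of the host.

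\section{Preliminaries}\label{sec:prelim}

\subsection{Tail bounds and tournaments}

We use the following standard estimates (see \cite{AS}).

\begin{fact}\label{fact:tails}
Let $X$ be a sum of independent indicator variables.
\begin{enumerate}
\item If $\mathbb EX\leq\lambda$, then $\P(X\geq t)\leq(e\lambda/t)^t$ for $t>0$, and $\P(X\geq2\lambda)\leq e^{-\lambda/3}$.
\item If $\mathbb EX\geq\lambda$, then $\P(X\leq\lambda/2)\leq e^{-\lambda/8}$.
\item If $X$ is $\mathrm{Bin}(k,1/2)$, then $\P(X\leq(1/2-t)k)\leq e^{-2t^2k}$ for $t\geq0$.
\end{enumerate}
The bounds in (1) also hold, with $\lambda=\theta k$, if $X$ counts the successes in $k$ successive trials, each of which has probability at most $\theta$ conditionally on the past.
\end{fact}

\begin{fact}[Ore \cite{Ore}]\label{fact:ore}
A graph without isolated vertices has a dominating set containing at most half of its vertices.
\end{fact}

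The next lemma is a counting form of an argument of Erd\H{o}s \cite{Erdos}.

\begin{lemma}\label{lem:tour}
If $d$ is large and $b=O(\sqrt{\log d})$, then there is a tournament on $[d]$ in which, for every set of at most $b$ vertices, at least $2^{-b-1}d$ vertices beat all of its members.
\end{lemma}
\begin{proof}
In a random tournament, the number of vertices beating all members of a given set is binomial with mean at least $(d-b)2^{-b}=d^{1-o(1)}$. It is below $2^{-b-1}d$ with probability at most $\exp(-d^{1-o(1)})$. There are at most $(d+1)^b$ sets to consider.
\end{proof}

\subsection{Containers}

We need a weighted version of the Kleitman--Winston algorithm \cite{KW,Sam}.

\begin{notation}
Let $\Omega$ be a finite set partitioned into blocks, and let $C\subseteq\Omega$ be non-empty. We write $\nu_C$ for the following distribution. First choose uniformly a block that meets $C$, and then choose uniformly an element of $C$ in that block.
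\end{notation}

\begin{lemma}\label{lem:cont}
Let $\Gamma$ be a graph on a set $\Omega$ of size at most $n^6$ which is partitioned into blocks, and let $0<\eta<1$. There is a family of at most $\exp(700\eta^{-1}\log^3n)$ subsets of $\Omega$, called \textbf{containers}, such that:
\begin{enumerate}
\item every independent set has at most $100\eta^{-1}\log^2n$ elements outside some container;
\item for every container $C$ and every $x\in C$, we have $\nu_C(N_\Gamma(x))\leq\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an order on $\Omega$ and let $S$ be independent. Start with $C=\Omega$ and $T=\emptyset$. While some $x\in C$ has $\nu_C(N_\Gamma(x))>\eta$, take the first such $x$ and delete it from $C$. If $x\in S$, also add $x$ to $T$ and delete its neighbours from $C$. The final set $C$ satisfies (2), and $S\subseteq T\cup C$. Running the algorithm with $T$ in place of $S$ leads to the same decisions, so $T$ determines $C$.

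To bound $|T|$, let $\Phi=\sum_B\log(2|B\cap C|)$, where $B$ ranges over the blocks meeting $C$. Initially $\Phi\leq n^6$. If $C$ meets $k\geq1$ blocks, then $\log2\leq\Phi\leq7k\log n$. When a block loses a fraction $\theta$ of its elements in $C$, its contribution falls by at least $\theta/2$; this includes the case $\theta=1$. So each addition to $T$ lowers $\Phi$ by at least $\eta k/2\geq\eta\Phi/(14\log n)$. Hence $|T|\leq100\eta^{-1}\log^2n$. Counting the possible sets $T$ gives the bound on the number of containers.
\end{proof}

\section{Colouring a small host}\label{sec:lower}

In this section we prove Theorem~\ref{thm:B}. The target graph is the disjoint union of a clique and a random graph $F$. We first record two properties of $F$ (Lemma~\ref{lem:F}). We use them to show that a union of a few dense sets has a large subset with no copy of $F$ (Proposition~\ref{prop:half}). We then show that a set containing no large dense set can be coloured so as to avoid the clique (Lemma~\ref{lem:clique}).

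\begin{notation}
Fix an integer $k$ with $1\leq k\leq n^2/\log^9n$, and put
\[\Delta=k\log^4n,\qquad w=\big\lceil\sqrt k\log^4n\big\rceil,\qquad D=\lceil1000\Delta/w\rceil.\]
Then $\log^4n\leq w=o(n)$ and $w^2\geq\Delta\log^4n$. Also $D\leq2000\Delta/w\leq2000w/\log^4n$.

A set of vertices of a graph $H$ is \textbf{dense} if each of its vertices has at most $\Delta$ non-neighbours in the set. Given a graph $F$ on $[n]$ and $S\subseteq[n]$, a map $\phi\colon S\to V(H)$ is \textbf{correct} on a pair $\{i,j\}\subseteq S$ if $\phi(i)\neq\phi(j)$ and $H(\phi(i),\phi(j))=F(i,j)$.
\end{notation}

\subsection{A random graph does not predict itself}

\begin{definition}
A \textbf{predictor} consists of a set $S\subseteq[n]$ of size $w$ and a finite sequence $\psi_1,\psi_2,\dots$ of injective maps from non-empty subsets of $S$ to $[n]$. We require that no $\psi_a$ has a fixed point, and that each $i\in S$ lies in at most $D$ of the domains.

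Let $\{i,j\}\subseteq S$. If some $\psi_a$ is defined at both $i$ and $j$, take the least such $a$ and call $\{\psi_a(i),\psi_a(j)\}$ the \textbf{reference} of $\{i,j\}$. Given a graph $F$ on $[n]$, the predictor's \textbf{guess} for $F(i,j)$ is the value of $F$ on the reference. If there is no reference, the guess is $1$.
\end{definition}

\begin{lemma}\label{lem:F}
There is a graph $F$ on $[n]$ with the following properties.
\begin{itemize}
\item[(F1)] Every predictor guesses wrongly on more than $\frac1{16}\binom w2$ pairs.
\item[(F2)] If $|S|=2w$ and a map $\phi$ from $S$ to any graph is correct on all but at most $\frac1{250}\binom{2w}2$ pairs, then $|\phi(S)|>w$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $F$ uniformly at random, and fix a predictor. A pair can be its own reference only if some $\psi_a$ swaps its two elements, which happens for at most $wD$ pairs. Form a graph on the remaining pairs of $S$ by joining each pair to its reference, whenever the reference is also one of these pairs. Every subgraph of this graph has at most as many edges as vertices, so it is $3$-colourable. Hence there is a set $E$ of at least $\frac13(\binom w2-wD)\geq\frac14\binom w2$ pairs of $S$, none of which has its reference in $E$.

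Reveal $F$ outside $E$. This fixes all guesses on $E$, so the number of wrong guesses on $E$ is $\mathrm{Bin}(|E|,1/2)$. The predictor therefore violates (F1) with probability at most $e^{-|E|/8}\leq e^{-w^2/70}$.

A predictor has at most $wD$ maps. It is specified by $S$ together with, for each $i\in S$, at most $D$ pairs $(a,\psi_a(i))$. So the number of predictors is at most
\[n^w(wDn+1)^{wD}=\exp\big(O(w^2/\log^3n)\big),\]
and (F1) holds with probability $1-o(1)$.

A violation of (F2) gives a set $S$, a map $S\to[w]$ and a graph on $[w]$ whose pullback to $S$ agrees with $F$ on all but a $\frac1{250}$ fraction of the pairs. There are at most $n^{2w}w^{2w}2^{w^2/2}$ choices for these data. By Fact~\ref{fact:tails}(3), each succeeds with probability at most $e^{-0.9w^2}$. So (F2) also holds with probability $1-o(1)$.
\end{proof}

We fix such a graph $F$ for the rest of the section.

\subsection{Unions of few dense sets}

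\begin{definition}
A \textbf{sketch} in $H$ is an injective map $\phi\colon S\to V(H)$, where $S\subseteq[n]$ and $|S|=w$, which is correct on all but at most $\frac1{50}\binom w2$ pairs. We identify $\phi$ with the set $\{(i,\phi(i)):i\in S\}$. So two sketches are \textbf{disjoint} if they give different labels to every vertex in both images.
\end{definition}

The next lemma is the central step. It says that disjoint sketches cannot cover the non-edges of a dense set many times over.

\begin{lemma}\label{lem:few}
Let $U\neq\emptyset$ be a disjoint union of dense sets $Q_1,\dots,Q_m$ in a graph $H$. Let $\PP$ be a family of pairwise disjoint sketches, each with image inside a single $Q_j$, such that every vertex lies in at most $D$ images. Then $|\PP|w<D|U|/8$.
\end{lemma}
\begin{proof}
Suppose not. An \textbf{occurrence} is a pair $(\phi,e)$, where $\phi\in\PP$ and $e$ is a pair of vertices in its image. We say that $\phi$ is correct on $e$ if it is correct on $\phi^{-1}(e)$. The number of occurrences is
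\[T=|\PP|\binom w2\geq \frac{D|U|(w-1)}{16}.\]
Order $\PP$ uniformly at random. Call $(\phi,e)$ \textbf{bad} if one of the following holds:
\begin{itemize}
\item[(a)] $\phi$ is incorrect on $e$;
\item[(b)] $e$ is a non-edge of $H$ and lies in the image of no other sketch;
\item[(c)] $e$ lies in the image of another sketch, and the first such sketch is incorrect on $e$.
\end{itemize}
At most $T/50$ occurrences satisfy (a). The sets $Q_j$ contain at most $\Delta|U|/2$ non-edges in total. So the number of occurrences satisfying (b) is at most $8\Delta T/(D(w-1))\leq T/50$.

For (c), suppose that $e$ lies in the images of $t\geq2$ sketches, $b$ of which are incorrect on $e$. For each of the $t$ occurrences of $e$, the first other sketch is uniform among the remaining $t-1$. The expected number of these occurrences satisfying (c) is thus $b(t-1)/(t-1)=b$. Summing over $e$, the expected number of occurrences satisfying (c) is at most $T/50$.

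Consequently, for some order, some $\phi\in\PP$ has at most $\frac3{50}\binom w2$ bad occurrences. Let $S$ be its domain. List in order the other sketches $\phi_1,\phi_2,\dots$ whose images meet that of $\phi$, and put $\psi_a=\phi_a^{-1}\circ\phi$ wherever this is defined. These maps are injective, and they have no fixed points because the sketches are disjoint. Each $i\in S$ lies in at most $D$ domains. So we have a predictor.

Let $\{i,j\}\subseteq S$, put $e=\{\phi(i),\phi(j)\}$, and suppose that $(\phi,e)$ is not bad. Then $F(i,j)=H(e)$ by (a). The guess for $F(i,j)$ also equals $H(e)$, by (c) if there is a reference and by (b) if there is none. The predictor thus makes at most $\frac3{50}\binom w2<\frac1{16}\binom w2$ errors, contradicting (F1).
\end{proof}

\begin{prop}\label{prop:half}
Let $U$ be a disjoint union of dense sets $Q_1,\dots,Q_m$ in a graph $H$, where $m\leq n/(40w)$ and $1\leq|U|\leq n^5$. Then $U$ has a subset of size at least $|U|/2$ containing no copy of $F$.
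\end{prop}
\begin{proof}
Take a maximal family $\PP$ satisfying the hypotheses of Lemma~\ref{lem:few}. Let $R\subseteq[n]\times U$ be its union, and let $Z$ be the set of vertices lying in exactly $D$ images. The lemma gives $|Z|<|U|/8$. By maximality, the set
\[\Omega_j=\big([n]\times(Q_j\setminus Z)\big)\setminus R\]
contains no sketch.

Partition $\Omega_j$ into blocks according to the label. For $i\neq i'$, join $(i,v)$ to $(i',v')$ if $v=v'$ or $H(v,v')\neq F(i,i')$. Every embedding of an induced subgraph of $F$ which is contained in $\Omega_j$ is an independent set in this graph. Apply Lemma~\ref{lem:cont} with $\eta=1/500$.

We claim that each container $C$ involves fewer than $2w$ labels. Otherwise, choose $2w$ of its labels uniformly at random, and for each of them choose a uniform element of $C$ with that label. Two independent samples from $\nu_C$ are adjacent with probability at most $\eta$, and have distinct labels with probability at least $1/2$. So the expected fraction of pairs on which our random map is incorrect is at most $2\eta=1/250$. Fix a map for which the fraction is at most this. By (F2), it is injective on some set of $w$ labels. Since $\frac1{250}\binom{2w}2\leq\frac1{50}\binom w2$, its restriction to that set is a sketch in $\Omega_j$. This contradiction proves the claim.

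Now put $p=1/(8D)$, and note that $pw\geq(\log^4n)/16000$. Form $I\subseteq[n]$ by including each label independently with probability $p$, and let
\[Y=\{v\in U:(i,v)\in R\text{ for some }i\in I\}.\]
Since $|R|\leq D|U|$, we have $\mathbb E|Y|\leq|U|/8$. So $|Y|\leq|U|/4$ with probability at least $1/2$. Also $|I|>pn/2$ with probability $1-o(1)$. A given container involves at least $15pw$ labels from $I$ with probability at most $(2e/15)^{15pw}\leq e^{-15pw}$. Over all $j$, there are only $\exp(O(\log^3n))$ containers. We can therefore fix $I$ such that $|Y|\leq|U|/4$, $|I|>pn/2$, and every container involves fewer than $15pw$ labels from $I$.

Suppose that $\phi$ embeds $F$ in $U\setminus(Y\cup Z)$. For each $j$, the set
\[\{(i,\phi(i)):i\in I,\ \phi(i)\in Q_j\}\]
is an independent subset of $\Omega_j$, and its elements have distinct labels. By Lemma~\ref{lem:cont}, its size is at most $15pw+O(\log^2n)\leq16pw$. Hence $|I|\leq16pwm\leq\frac25pn$, a contradiction. So $U\setminus(Y\cup Z)$ is the required subset.
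\end{proof}

\subsection{The colouring}

\begin{lemma}\label{lem:clique}
Put $q=\lfloor kn/30\rfloor$. A graph on at most $n^5$ vertices with no dense set of size $q$ has a $k$-colouring with no monochromatic $K_n$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cont} to the complement of the graph, with singleton blocks and $\eta=(\log^4n)/n$. There are $e^{o(n)}$ containers, and every copy of $K_n$ has at least $n/2$ vertices in one of them.

Every container has fewer than $2q$ vertices. Otherwise, since at most a $2\eta$ fraction of its pairs are non-edges, it has a subset of size $2q$ in which the average number of non-neighbours is at most $4\eta q$. At least $q$ vertices of this subset have at most $8\eta q\leq\Delta$ non-neighbours in it. This gives a dense set of size $q$.

Colour the vertices independently and uniformly with $k$ colours. A given colour appears at least $n/2$ times in a given container with probability at most $(4e/30)^{n/2}\leq e^{-n/2}$. A union bound finishes the proof.
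\end{proof}

\begin{theorem}\label{thm:lower}
If $n'$ is large and $\log^2n'\leq r\leq n'^2/\log^8n'$, then $f_r(n')\geq r^{3/2}n'^2/\log^6n'$.
\end{theorem}
\begin{proof}
Put $n=\lfloor n'/2\rfloor$ and $k=\lfloor r/(9\log n)\rfloor$, so that $r/(10\log n)\leq k\leq n^2/\log^9n$. Let $G$ be the disjoint union of $K_n$ and $F$, with one further vertex if $n'$ is odd. Let $m=\lfloor n/(40w)\rfloor$, and let $q$ be as in Lemma~\ref{lem:clique}. Then
\[n^5\geq kmq\geq\frac{k^{3/2}n^2}{3100\log^4n}\geq\frac{r^{3/2}n'^2}{\log^6n'}.\]
We show that any graph $H$ on at most $kmq$ vertices has an $r$-colouring with no monochromatic copy of $G$.

Remove disjoint dense sets of size $q$ from $H$ for as long as possible. By Lemma~\ref{lem:clique}, the remaining vertices can be coloured with $k$ colours so that there is no monochromatic $K_n$.

We removed at most $km$ sets. Divide them into $k$ groups of at most $m$ sets each. Subsets of dense sets are dense, so we can apply Proposition~\ref{prop:half} repeatedly to the union of a group, each time at least halving what is left. This partitions the union into at most $8\log n$ sets with no copy of $F$, and we give each of them a new colour. In total we use at most $9k\log n\leq r$ colours.
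\end{proof}

\section{Building a selective host}\label{sec:upper}

In this section we prove the upper bound, in a form that treats monochromatic and rainbow copies together (Theorem~\ref{thm:upper}). The host depends on two independent random choices: a system of lines, and labels on those lines. We first fix the lines so that every large set of vertices contains many usable configurations (Proposition~\ref{prop:geom}). We then show that random labels turn such a configuration into a copy of $G$ with very high probability (Lemma~\ref{lem:label}).

\begin{notation}
We assume that $n=d^2$ is a square. Put
\[K=2^{\lceil10\sqrt{\log_2n}\rceil},\qquad c=\big\lceil\tfrac12\sqrt{\log_2n}\big\rceil,\qquad\gamma=2^{-4c-1}.\]
Then $K=n^{o(1)}$ exceeds every fixed power of $\log n$, and we have $K^c\geq n^5$ and $\gamma\geq K^{-1/2}$. The other parameters are
\begin{gather*}
p=dK^3,\qquad h=dp=nK^3,\qquad\mu=nK^2,\qquad M=d^3K^{15},\\
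u=M\mu,\qquad q=\mu h,\qquad N=Mq=uh=n^{7/2}K^{20}.
\end{gather*}
Let $V=[N]$. A \textbf{test} is a set $U\subseteq V$ of size $u$ together with a partition of $U$ into parts of size at most $u/h=M/K$. There are at most $N^{2u}$ tests.
\end{notation}

\begin{theorem}\label{thm:upper}
For every graph $G$ on $[n]$ there is a graph $H$ on $V$ such that, for every test, $H[U]$ contains a copy of $G$ whose vertices lie in distinct parts.
\end{theorem}

\subsection{Lines and claims}

There are $d$ \textbf{main types}. Each has $p$ \textbf{children}, called \textbf{auxiliary types}, so there are $h$ auxiliary types in all. Two types are \textbf{linked} if they are equal or one is a child of the other. We fix a tournament on the main types as in Lemma~\ref{lem:tour}, with $b=4c$.

Each type $x$ will have maps $\pi_x\colon V\to[M]$ and $f_x\colon V\to[n]$. The \textbf{line} $L(x,a)$ is the set $\pi_x^{-1}(a)$; we regard lines with different indices $(x,a)$ as different. If $\sigma$ is a child of $\tau$, we call $L(\sigma,a)$ a child of $L(\tau,a)$.

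\begin{definition}\label{def:H}
A \textbf{claim} on a pair $(v,v')$ of distinct vertices is a pair $(x,y)$ of linked types with $\pi_x(v)=\pi_y(v')$. We identify it with the claim $(y,x)$ on $(v',v)$. A claim $(\tau,\tau)$ with $\tau$ main is a \textbf{main claim}. A claim is \textbf{honoured} if it is the only claim on its pair, or if it is a main claim whose type beats the types of all other main claims on that pair.

At most one claim on each pair is honoured. If $(x,y)$ is honoured on $(v,v')$, we put
\[H(v,v')=G(f_x(v),f_y(v')).\]
Pairs with no honoured claim are non-edges.
\end{definition}

Which claims are honoured depends only on the maps $\pi_x$.

\subsection{Choosing the lines}

\begin{prop}\label{prop:geom}
The maps $\pi_x$ can be chosen so that, for every test, at least $\gamma dM/(6K)$ main lines $L(\tau,a)$ have the following property. There is a set $A\subseteq L(\tau,a)\cap U$, and for $p/2$ children $\sigma$ of $\tau$ there are sets $B_\sigma\subseteq(L(\sigma,a)\cap U)\setminus A$, all of size $nK$, such that:
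\begin{enumerate}
\item any two vertices of $A$ lie in different parts, and the claim $(\tau,\tau)$ is honoured on them;
\item each $v\in B_\sigma$ is compatible with all but at most $n/(pK)$ of the other vertices of $A\cup B_\sigma$.
\end{enumerate}
Here $v$ is \textbf{compatible} with $v'$ if they lie in different parts and the honoured claim on $(v,v')$ is $(\sigma,\tau)$ for $v'\in A$, or $(\sigma,\sigma)$ for $v'\in B_\sigma$.
\end{prop}
\begin{proof}
Choose all values $\pi_x(v)$ independently and uniformly. We first establish two properties which hold with probability $1-o(1)$. We then show that, for a fixed test, certain further estimates fail with probability at most $5e^{-uK}$. This allows a union bound over the $N^{2u}$ tests. The conclusion is deduced from these properties and estimates.

\medskip\noindent\emph{Step 1: sizes of lines.} By Fact~\ref{fact:tails}, the following holds with probability $1-o(1)$.
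\begin{itemize}
\item[(P1)] Every line has at most $2q$ vertices, and every auxiliary line meets its parent in at most $2q/M=2d/K^{10}$ vertices.
\end{itemize}
Given $U$, call a line $L$ \textbf{heavy} if $|L\cap U|\geq h$, and \textbf{light} otherwise. We claim that the following also holds with probability $1-o(1)$.
\begin{itemize}
\item[(P2)] For every $U$ of size $u$, the sum of $|L\cap U|$ over all heavy lines is less than $cu$.
\end{itemize}
If (P2) fails, then some family of at most $cu/h+1\leq2cM/K$ lines has $\sum|L\cap U|\geq cu$. For a fixed $U$ and a fixed family of line indices, this sum is a sum of independent indicators, one for each type and each vertex of $U$. Its mean is at most $2cu/K$, so it reaches $cu$ with probability at most $(2e/K)^{cu}$. There are at most $n^{4u}$ sets $U$ and at most $(2hM+1)^{2cM/K}\leq2^u$ families. Since $K^c\geq n^5$ and $(2e)^c=n^{o(1)}$, the claim follows.

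\medskip
Now fix a test. Order $U$ as a subset of $[N]$, and let $U_1$ and $U_2$ be its first and second halves. An \textbf{earlier} vertex always means an earlier vertex of $U$. Fix also an order on the types. We will reveal the values $\pi_x(v)$ one vertex at a time. In the \textbf{forward exposure}, the types at each vertex are taken in increasing order. In the \textbf{backward exposure}, they are taken in decreasing order.

\medskip\noindent\emph{Step 2: the main lines.} Let $v\in U_1$ and let $\tau$ be main. Let $T^-(v,\tau)$ consist of:
\begin{itemize}
\item the earlier vertices in the same part as $v$;
\item the earlier vertices on each line through $v$ which has main type $\tau'<\tau$ and contains fewer than $h$ earlier vertices.
\end{itemize}
Define $T^+(v,\tau)$ in the same way, using $\tau'>\tau$. Each of these sets has size at most $M/K+dh\leq2M/K$. Call $(v,\tau)$ \textbf{crowded} if $\pi_\tau(v)=\pi_\tau(v')$ for some $v'\in T^-(v,\tau)\cup T^+(v,\tau)$.

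In the forward exposure, the set $\pi_\tau(T^-(v,\tau))$ is known before $\pi_\tau(v)$ is revealed. So it contains $\pi_\tau(v)$ with conditional probability at most $2/K$. The same holds for $T^+$ in the backward exposure. There are $du/2$ pairs $(v,\tau)$. By Fact~\ref{fact:tails}, at most $4du/K$ of them are crowded, except with probability $2e^{-du/(3K)}\leq2e^{-uK}$.

Let $A(\tau,a)$ be the set of $v\in L(\tau,a)\cap U_1$ such that $(v,\tau)$ is not crowded and $\tau$ beats the type of every heavy main line through $v$. We check that this set satisfies (1). Let $v'<v$ belong to it. They lie in different parts, since $(v,\tau)$ is not crowded. For the same reason, any other main line containing both is heavy, and so $\tau$ beats its type. Thus $(\tau,\tau)$ is honoured on $(v,v')$.

By (P2), fewer than $u/4$ vertices of $U$ lie on more than $4c$ heavy lines. So at least $u/4$ vertices of $U_1$ lie on at most $4c$ heavy lines. The choice of the tournament now gives
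\[\sum_{\tau,a}|A(\tau,a)|\geq\frac{\gamma du}4-\frac{4du}K.\]
The sets of size less than $nK$ contribute at most $dMnK=du/K$ to this sum. No type beats itself, so a non-empty $A(\tau,a)$ lies on a light line and has fewer than $h$ vertices. Hence the number of main lines with $|A(\tau,a)|\geq nK$ is at least
\begin{equation}\label{eq:main}
\frac{\gamma du}{5h}=\frac{\gamma dM}{5K}.
\end{equation}

\medskip\noindent\emph{Step 3: counting claimed pairs.} For $v\in U$ and a type $x$, let $S_x(v)$ be the set of earlier vertices $v'$ such that $(v,v')$ has a claim of the form $(x,y)$. Let $S_0(v)$ be the set of earlier vertices in the part of $v$, and put $S(v)=S_0(v)\cup\bigcup_xS_x(v)$.

Write $\widehat L$ for the parent of an auxiliary line $L$. The number of pairs in $U$ with a claim is at most
\[\sum_L|L\cap U|^2+\sum_{L\text{ auxiliary}}|L\cap U|\,|\widehat L\cap U|.\]
By (P1) and (P2), the heavy lines $L$ contribute at most $2q\cdot cu$ to each sum. Each vertex lies on at most $2h$ lines, so the light lines contribute at most $2h^2u$ to the first sum. Each main line has $p$ children, so the light lines contribute at most $hp\cdot du=h^2u$ to the second. Since $q=h^2/K$ and $M/K=o(h^2)$, we obtain $\sum_{v\in U}|S(v)|\leq4h^2u$. In particular, at most $4u/K^2$ vertices have $|S(v)|>K^2h^2$.

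\medskip\noindent\emph{Step 4: the auxiliary lines.} Let $v\in U_2$, and let $\sigma$ be auxiliary with parent $\tau$. Put
\[S^-(v,\sigma)=S_0(v)\cup\bigcup_{x<\sigma}S_x(v).\]
If $|S^-(v,\sigma)|>K^2h^2$, let $W^-(v,\sigma)$ be empty. Otherwise, let it be the set of $a\in[M]$ for which $L(\sigma,a)\cup L(\tau,a)$ contains more than $2K^4h^2/M=2d/K^5$ vertices of $S^-(v,\sigma)$. Each vertex is counted for at most two values of $a$, so $|W^-(v,\sigma)|\leq M/K^2$. Define $S^+$ and $W^+$ in the same way, using $x>\sigma$.

The set $W^-(v,\sigma)$ is known before $\pi_\sigma(v)$ in the forward exposure, and $W^+(v,\sigma)$ is known before it in the backward exposure. There are $hu/2$ pairs $(v,\sigma)$. So at most $2hu/K^2$ of them have $\pi_\sigma(v)\in W^-(v,\sigma)\cup W^+(v,\sigma)$, except with probability $2e^{-hu/(6K^2)}\leq2e^{-uK}$. Call $(v,\sigma)$ \textbf{spoiled} if this membership holds or if $|S(v)|>K^2h^2$. By Step 3, at most $6hu/K^2$ pairs are spoiled.

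Next consider a fixed family of $j=hM/K^2$ auxiliary lines. The sum of $|L\cap U_2|$ over this family is a sum of independent indicators with mean $j\mu/2$. It is at most $j\mu/4$ with probability at most $e^{-j\mu/16}$. So, except with probability $2^{hM}e^{-hu/(16K^2)}\leq e^{-uK}$, fewer than $j$ auxiliary lines contain fewer than $\mu/4$ vertices of $U_2$.

Call $L(\sigma,a)$ \textbf{rich} if it contains at least $\mu/8$ vertices $v\in U_2$ with $(v,\sigma)$ unspoiled. At most $48hM/K^2$ auxiliary lines contain $\mu/8$ or more vertices that are spoiled for their type. Hence at most $49hM/K^2$ auxiliary lines are not rich, and at most $98dM/K^2$ main lines have fewer than $p/2$ rich children. By \eqref{eq:main} and $\gamma\geq K^{-1/2}$, at least $\gamma dM/(6K)$ main lines have both $|A(\tau,a)|\geq nK$ and at least $p/2$ rich children.

\medskip\noindent\emph{Step 5: the sets $A$ and $B_\sigma$.} Take one of these main lines and a subset $A\subseteq A(\tau,a)$ of size $nK$. For a rich child $L(\sigma,a)$, choose a set $B$ of $2nK\leq\mu/8$ vertices $v\in L(\sigma,a)\cap U_2$ with $(v,\sigma)$ unspoiled.

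Suppose that $v\in B$ is incompatible with an earlier vertex $v'\in A\cup B$. The pair $(v,v')$ has the claim $(\sigma,\tau)$ or $(\sigma,\sigma)$ required for compatibility. So either the two vertices lie in the same part, or the pair has a second claim $(x,y)$. If they lie in the same part, or if $x\neq\sigma$, then $v'\in S^-(v,\sigma)\cup S^+(v,\sigma)$. If $x=\sigma$, then $v'\in L(\sigma,a)\cap L(\tau,a)$. As $(v,\sigma)$ is unspoiled, the number of such $v'$ is at most
\[\frac{4d}{K^5}+\frac{2d}{K^{10}}\leq\delta:=\frac{5d}{K^5}.\]
Thus the incompatibility graph on $B$ has average degree at most $2\delta$. Let $B_\sigma$ consist of $nK$ vertices of degree at most $4\delta$ in this graph. Every vertex of $A$ is earlier than every vertex of $B$. So each $v\in B_\sigma$ is incompatible with at most $5\delta\leq d/K^4=n/(pK)$ vertices of $A\cup B_\sigma$, which is (2).
\end{proof}

\subsection{Choosing the labels}

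The set $A$ may miss some labels, and we take vertices with these labels from one of the sets $B_\sigma$. Doing so rules out some vertices of $A$, which may cause further labels to be missed. The next lemma shows that this process stops.

\begin{lemma}\label{lem:label}
Let $A,B_1,\dots,B_{p/2}$ be disjoint sets of size $nK$. For each $t$, let $\Gamma_t$ be a graph on $A\cup B_t$ with no edges inside $A$, in which every vertex of $B_t$ has degree at most $n/(pK)$. Give all vertices independent uniform labels from $[n]$. With probability at least $1-e^{-pK/21}$, some $\Gamma_t$ has an independent set with exactly one vertex of each label.
\end{lemma}
\begin{proof}
For $B=B_t$ and $I\subseteq[n]$, let $B[I]$ be the set of vertices of $B$ with label in $I$. Call $B$ \textbf{flexible} if:
\begin{itemize}
\item[(a)] every label appears between $K/2$ and $2K$ times in $B$;
\item[(b)] whenever $1\leq|I|\leq p$, the subgraph of $\Gamma_t$ induced on $B[I]$ has an isolated vertex.
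\end{itemize}
If $B$ is flexible and $|I|\leq p$, then $B[I]$ contains an independent set with exactly one vertex of each label in $I$. Indeed, take an isolated vertex of $B[I]$, remove its label from $I$, and use induction.

Condition (a) fails with probability at most $2ne^{-K/8}$. Suppose that (a) holds and that (b) fails for a set $I$ of size $j$. By Fact~\ref{fact:ore}, there are disjoint $X,Y\subseteq B[I]$ with $|X|\leq|Y|$ and $|Y|\geq jK/4$, such that every vertex of $Y$ has a neighbour in $X$. Each vertex of $B$ lies in $B[I]$ independently with probability $j/n$. Moreover, a set of $x$ vertices of $B$ has at most $xn/(pK)$ neighbours. So, for fixed $I$, the expected number of such pairs $(X,Y)$ is at most
\[\sum_{y\geq jK/4}\ \sum_{x\leq y}\frac{(jK)^x}{x!}\cdot\frac{(xj/(pK))^y}{y!}
\leq e^{jK}\sum_{y\geq jK/4}\Big(\frac eK\Big)^y\leq e^{-jK}.\]
There are at most $n^j$ sets $I$ of size $j$. Summing over $j$, we find that $B$ fails to be flexible with probability at most $e^{-K/10}$. By independence, some $B_t$ is flexible except with probability $e^{-pK/20}$.

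Condition on the labels of all the sets $B_t$, and fix a flexible $B=B_t$. For $|I|\leq p$, let $A_I$ be the set of vertices of $A$ with no neighbour in $B[I]$. By (a),
\[|A\setminus A_I|\leq2Kp\cdot\frac n{pK}=2n\leq \frac{nK}2.\]
Let $\Lambda(I)$ be the set of labels that do not appear on $A_I$. The labels on $A$ are still independent and uniform. For sets $I$ and $J$ of size $p$, we therefore have
\[\P(J\subseteq\Lambda(I))\leq(1-p/n)^{nK/2}\leq e^{-pK/2}.\]
There are at most $n^{2p}$ pairs $(I,J)$, and $\Lambda$ is monotone under inclusion. So, except with probability $e^{-pK/3}$, we have $|\Lambda(I)|<p$ whenever $|I|\leq p$.

In that case the sequence $\emptyset,\Lambda(\emptyset),\Lambda(\Lambda(\emptyset)),\dots$ is increasing and consists of sets of size less than $p$. It stabilises at a set $I$ with $\Lambda(I)=I$. Take an independent set in $B[I]$ with one vertex of each label in $I$. Every other label appears on $A_I$, and we add one vertex of $A_I$ for each of them. The resulting set is independent in $\Gamma_t$. The total probability of failure is at most $e^{-pK/20}+e^{-pK/3}\leq e^{-pK/21}$.
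\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix maps $\pi_x$ as in Proposition~\ref{prop:geom}, and fix the sets $A$ and $B_\sigma$ that it provides for each test. Choose all labels $f_x(v)$ independently and uniformly, and define $H$ by Definition~\ref{def:H}.

Fix a test and one of its main lines $L(\tau,a)$. Label $A$ by $f_\tau$ and each $B_\sigma$ by $f_\sigma$. Different sets $B_\sigma$ may overlap, but their labels are independent, so we may treat them as disjoint. Apply Lemma~\ref{lem:label} to the incompatibility graphs. An independent set with one vertex of each label induces a copy of $G$ in $H$, and its vertices lie in distinct parts.

Different main lines use disjoint collections of the variables $f_x(v)$. So the probability that they all fail is at most
\[\exp\Big(-\frac{pK}{21}\cdot\frac{\gamma dM}{6K}\Big)=\exp\Big(-\frac{\gamma Ku}{126}\Big)\leq\exp\Big(-\frac{u\sqrt K}{126}\Big).\]
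This is $o(N^{-2u})$. Hence some choice of labels works for every test.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $s(n)\geq f_{n-1}(n)$ and $f_n(n)\geq f_{n-1}(n)$, so the lower bounds follow from Theorem~\ref{thm:lower}.

For the upper bounds, add fewer than $3n$ vertices to $G$ so that its order is a square. Take $H$ from Theorem~\ref{thm:upper}; it has $n^{7/2}2^{O(\sqrt{\log n})}$ vertices. Consider any colouring of $H$.

Suppose first that some colour class has at least $u=N/h$ vertices. Take $u$ of them, partitioned into singletons. This test gives a monochromatic copy of $G$. This case always occurs if there are at most $h$ colours, which proves the bound on $f_n(n)$.

Otherwise every colour class $X$ has fewer than $u$ vertices, and so
\[\sum_X\min(|X|,u/h)\geq\sum_X\frac{|X|}h=\frac Nh=u.\]
We can then choose a set $U$ of $u$ vertices with at most $u/h$ from each class. Partition $U$ by colour. This test gives a rainbow copy of $G$.
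\end{proof}

\section{Final questions}\label{sec:questions}

Theorem~\ref{thm:A} determines the exponent of $s(n)$, but not its order of magnitude. The factor $2^{O(\sqrt{\log n})}$ in the upper bound comes from the tournament. A vertex may lie on about $\log n/\log K$ heavy lines, and each of them can halve the number of main types available at that vertex. Our choice of $K$ balances this loss against the powers of $K$ in $N$.

\begin{question}
Is $s(n)\leq n^{7/2}(\log n)^{O(1)}$?
\end{question}

Our lower bound loses a power of $\log n$, so it gives no information about a fixed number of colours. For two colours, the lexicographic product of $G$ with itself shows that $f_2(n)\leq n^2$. For three or more colours, the bounds in \cite{BR,ER} leave a logarithmic gap.

\begin{question}
Is $f_3(n)=O(n^2)$?
\end{question}

Finally, both halves of our argument rely on a pair of vertices being able to carry very little information about $G$. In a hypergraph, two lines can share several vertices without competing for any edge, so the answer may be different.

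\begin{question}
What is the exponent of the analogue of $s(n)$ for $t$-uniform hypergraphs with $t\geq3$?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{AKL} O. Angel, A. S. Kechris and R. Lyons, Random orderings and unique ergodicity of automorphism groups, \emph{J. Eur. Math. Soc.} 16 (2014), 2059--2095.

\bibitem{Ax} M. Axenovich, On subgraphs induced by transversals in vertex-partitions of graphs, \emph{Electron. J. Combin.} 13 (2006), R36.

\bibitem{AM} M. Axenovich and R. Martin, Avoiding rainbow induced subgraphs in vertex-colorings, \emph{Electron. J. Combin.} 15 (2008); arXiv:1605.06172.

\bibitem{clean} M. Az\'ocar Carvajal, A. Basu, C. Reiher, V. R\"odl, G. Santos and M. Schacht, Canonical Ramsey theorem for graphs with clean intersections, arXiv:2606.16955 (2026).

\bibitem{BJM} S. Braunfeld, C. Jahel and P. Marimon, When invariance implies exchangeability (and applications to invariant Keisler measures), arXiv:2408.08370 (2024).

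\bibitem{BR} J. I. Brown and V. R\"odl, A Ramsey type problem concerning vertex colourings, \emph{J. Combin. Theory Ser. B} 52 (1991), 45--52.

\bibitem{DR} A. Dudek and V. R\"odl, An almost quadratic bound on vertex Folkman numbers, \emph{J. Combin. Theory Ser. B} 100 (2010), 132--140.

\bibitem{ER} N. Eaton and V. R\"odl, A canonical Ramsey theorem, \emph{Random Structures Algorithms} 3 (1992), 427--444.

\bibitem{Erdos} P. Erd\H{o}s, On a problem in graph theory, \emph{Math. Gaz.} 47 (1963), 220--223.

\bibitem{Folkman} J. Folkman, Graphs with monochromatic complete subgraphs in every edge coloring, \emph{SIAM J. Appl. Math.} 18 (1970), 19--24.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, On a probabilistic graph-theoretical method, \emph{Proc. Amer. Math. Soc.} 72 (1978), 417--421.

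\bibitem{NRsel} J. Ne\v{s}et\v{r}il and V. R\"odl, Selective graphs and hypergraphs, \emph{Ann. Discrete Math.} 3 (1978), 181--189.

\bibitem{Ore} O. Ore, \emph{Theory of Graphs}, Amer. Math. Soc. Colloq. Publ. 38, 1962.

\bibitem{RW} V. R\"odl and P. Winkler, A Ramsey-type theorem for orderings of a graph, \emph{SIAM J. Discrete Math.} 2 (1989), 402--406.

\bibitem{Sam} W. Samotij, Counting independent sets in graphs, \emph{European J. Combin.} 48 (2015), 5--18.

\end{thebibliography}

\end{document}
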